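\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathrm e}

\title{The biased Maker-Breaker Rado game on a random set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $(1:q)$ Maker-Breaker $(A,b)$-game on a set of integers, Maker claims one integer per round, Breaker claims $q$, and Maker tries to collect a solution of $Ax=b$ with distinct entries. We study this game on a random subset of $\{1,\dots,n\}$ of density $p$. For every irredundant and abundant system, and every bias $q=q(n)\geq 1$, we show that the threshold probability is $\Theta(qn^{-1/m(A)})$, where $m(A)$ is the parameter from the random Rado theorem. The case $q=1$ removes the divisibility hypothesis from a theorem of Hancock, and the case $p=1$ is a theorem of Kusch, Ru\'e, Spiegel and Szab\'o. Breaker's strategy for large bias works in any uniform hypergraph with small codegrees. In particular it removes a polylogarithmic factor from a result of Stojakovi\'c and Szab\'o on the clique game in random graphs.
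\end{abstract}

\maketitle

\begin{center}MSC2020: 91A24, 11B75, 05C57, 05B35.\end{center}

\section{Introduction}

A Maker-Breaker game is specified by a hypergraph, whose vertex set is the \emph{board} and whose edges are the \emph{winning sets}. In each round of the \emph{$(1:q)$ game}, Maker claims one free vertex and then Breaker claims $q$ free vertices, or all that remain. Maker wins if she comes to own a winning set, and otherwise Breaker wins. The game is \emph{unbiased} if $q=1$. Extra vertices never harm Breaker, so we may allow him to claim fewer than $q$. See~\cite{BeckBook,HKSS} for background.

Many natural unbiased games are easy wins for Maker, and there are two standard ways to help Breaker.
\begin{itemize}
\item {\bf Raising the bias.} Following Chv\'atal and Erd\H os~\cite{CE}, one asks for the \emph{threshold bias}, the least $q$ for which Breaker wins.
\item {\bf Thinning the board.} Following Stojakovi\'c and Szab\'o~\cite{SS}, one replaces the board $V$ by the random set $V_p$ that contains each vertex independently with probability $p$, and asks for the \emph{threshold probability} at which the winner changes.
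\end{itemize}
In this paper we apply both at once to games arising from linear equations. We write $[n]:=\{1,\dots,n\}$, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

Let $A$ be a non-zero integer matrix with $k'$ columns and let $b$ be an integer vector. A solution of $Ax=b$ is \emph{proper} if its entries are distinct. The \emph{$(A,b)$-game} on a set $X$ of integers has the proper solutions in $X$ as its winning sets. These \emph{Rado games}~\cite{KRSS} generalise the van der Waerden game of Beck~\cite{Beck81}, in which the winning sets are the $k$-term arithmetic progressions.

The pair $(A,b)$ is \emph{irredundant} if there is a proper solution in $\mathbb N$, and $A$ is irredundant if $(A,0)$ is. We call $(A,b)$ \emph{admissible} if both $(A,b)$ and $A$ are irredundant and
\begin{itemize}
\item[$(*)$] no vector in the row space of $A$ has exactly two non-zero entries.
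\end{itemize}
For irredundant matrices, $(*)$ is the property called \emph{abundance} in~\cite{KRSS}. It holds for all irredundant partition regular matrices~\cite{HST}.

For $W\subseteq[k']$, let $\rho(W)$ be the dimension of the projection of $\ker A$ onto the coordinates in $W$. Thus $\rho(W)=|W|-\rank(A)+\rank(A_{\overline W})$, where $A_{\overline W}$ consists of the columns outside $W$. If $(A,b)$ is admissible, then $\rho(W)=|W|$ whenever $|W|\leq2$, so we may define
\[
m(A):=\max_{W\subseteq[k'],\ |W|\geq 2}\frac{|W|-1}{\rho(W)-1}.
\]
Since $A\neq0$ we have $m(A)>1$. This parameter was introduced by R\"odl and Ruci\'nski~\cite{RR}, and $n^{-1/m(A)}$ is the threshold in the random Rado theorem~\cite{FRS,RR}. Kusch, Ru\'e, Spiegel and Szab\'o showed that it also governs the biased game on the full board.

\begin{thm}[\cite{KRSS}]\label{thm:KRSS}
If $(A,b)$ is admissible, then the $(A,b)$-game on $[n]$ has threshold bias $\Theta(n^{1/m(A)})$.
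\end{thm}

The unbiased game on a random board was studied by Hancock~\cite{Han}. Let $\mu(n,A,b)$ be the largest size of a subset of $[n]$ with no proper solution. For admissible pairs there is $\delta>0$ such that $\mu(n,A,b)\leq(1-\delta)n$ for large $n$ (see~\cite{Han}). In part (ii) below, the \emph{associated matrix} is the full-rank matrix of a minimal subsystem attaining $m(A)$.

\begin{thm}[\cite{Han}]\label{thm:Han}
Let $(A,b)$ be admissible.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $C>0$ such that if $p> Cn^{-1/m(A)}$, then w.h.p.\ Maker wins the unbiased $(A,b)$-game on $[n]_p\setminus R$ for every $R\subseteq[n]_p$ with $|R|\leq(1-\mu(n,A,b)/n-\eps)np$.
\item[(ii)] Suppose that the associated matrix is $\ell\times k$ and that $\ell$ divides $k-1$. Then there is $c>0$ such that if $p< cn^{-1/m(A)}$, then w.h.p.\ Breaker wins the unbiased $(A,b)$-game on $[n]_p$.
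\end{itemize}
\end{thm}

The divisibility condition holds for a single equation, but it fails for $k$-term progressions whenever $k\geq4$, since there $\ell=k-2$. Hancock suggested that it should be unnecessary. Our main result confirms this, and determines the threshold for every bias.

\begin{thm}\label{thm:main}
Let $(A,b)$ be admissible and let $\eps>0$. There are $c=c(A,b)>0$ and $C=C(A,b,\eps)>0$ such that the following hold for all $q=q(n)\in\mathbb N$ and $p=p(n)\in[0,1]$.
\begin{itemize}
\item[(i)] If $p\geq Cqn^{-1/m(A)}$, then w.h.p.\ Maker wins the $(1:q)$ $(A,b)$-game on $[n]_p\setminus R$ for every $R\subseteq[n]_p$ with $|R|\leq(1-\mu(n,A,b)/n-\eps)np$.
\item[(ii)] If $p\leq cqn^{-1/m(A)}$, then w.h.p.\ Breaker wins the $(1:q)$ $(A,b)$-game on $[n]_p$.
\end{itemize}
\end{thm}

For small $\eps$ we may take $R=\emptyset$ in (i). So the threshold bias on $[n]_p$ is w.h.p.\ $\Theta(pn^{1/m(A)})$ throughout the range $Cn^{-1/m(A)}\leq p\leq 1$, and Theorems~\ref{thm:KRSS} and~\ref{thm:Han} lie at the two ends of this range. For example, the $(1:q)$ game for $k$-term progressions has threshold probability $\Theta(qn^{-1/(k-1)})$ for every $k\geq3$. The hypotheses on $(A,b)$ are necessary when $q\geq2$ and $p=o(1)$; see Section~\ref{sec:rem}.

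The main work is in part (ii). Once $q$ exceeds a constant, we need nothing about the game beyond its degrees. Write $\Delta_j(\cH)$ for the largest number of edges of a hypergraph $\cH$ that contain a given set of $j$ vertices.

\begin{thm}\label{thm:general}
For all $k\geq3$ and $\eps>0$ there are $c>0$ and $q_0\in\mathbb N$ with the following property. Let $\cH$ be a $k$-uniform hypergraph on a set $V$ of $n$ vertices, and let $\tau=\tau(n)>0$ satisfy
\[
\Delta_1(\cH)\tau^{k-1}\leq1\qquad\text{and}\qquad\Delta_j(\cH)\tau^{k-j}\leq n^{-\eps}\quad\text{for }2\leq j\leq k-1.
\]
If $q\geq q_0$ and $p\leq cq\tau$, then w.h.p.\ Breaker wins the $(1:q)$ game on $\cH[V_p]$.
\end{thm}

This also applies to the \emph{$F$-game}, in which the players claim edges of a graph and Maker wants a copy of a fixed graph $F$. Put $d_2(F):=(e(F)-1)/(v(F)-2)$, and let $m_2(F)$ be the maximum of $d_2$ over subgraphs of $F$ with at least three vertices. Bednarska and \L uczak~\cite{BL} proved that the threshold bias on $K_n$ is $\Theta(n^{1/m_2(F)})$. On $G_{n,p}$, Stojakovi\'c and Szab\'o~\cite{SS} obtained the threshold bias $\Theta(pn^{1/m_2(F)})$ for cliques, provided that $p$ exceeds $n^{-1/m_2(F)}$ by a polylogarithmic factor. The unbiased game was settled for $K_s$ with $s\geq4$ by M\"uller and Stojakovi\'c~\cite{MS}, and for most other graphs by Nenadov, Steger and Stojakovi\'c~\cite{NSS}. We close the gap between these results.

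\begin{cor}\label{cor:graphs}
Let $F$ be a graph containing a cycle. There are $c,C,q_0>0$ such that for all $q=q(n)\geq q_0$, w.h.p.\ the $(1:q)$ $F$-game on $G_{n,p}$ is Maker's win if $p\geq Cqn^{-1/m_2(F)}$ and Breaker's win if $p\leq cqn^{-1/m_2(F)}$. If some minimal subgraph of $F$ attaining $m_2(F)$ is not a triangle, then one may take $q_0=1$.
\end{cor}

Maker uses the random strategy of~\cite{BL}, which was adapted to random boards in~\cite{SS}. For bounded $q$, we attach a matroid to each component of the hypergraph of solutions, and Breaker plays Lehman's switching game strategy~\cite{Leh} in suitable minors of it. This takes the place of the case analysis in~\cite{Han}. The graphic version of Lehman's strategy was used for the $F$-game in~\cite{NSS}.

For large $q$, the approach of~\cite{BL,KRSS,SS} is to spend half of the bias on preventing Maker from creating many threats at once, and the other half on blocking threats. The union bound behind this needs $q$ to be at least logarithmic. For smaller $q$ we allow dangerous vertices to appear, and only prevent them from forming large connected sets, in the spirit of Beck's algorithmic local lemma~\cite{Beck91}. We then order the vertices during play so that every winning set is guarded by two of its vertices, and no vertex guards more than $q/2$ sets.

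Section~\ref{sec:maker} deals with Maker. Sections~\ref{sec:small} and~\ref{sec:large} deal with Breaker for bounded and large bias respectively, and Section~\ref{sec:rem} contains the proof of Corollary~\ref{cor:graphs} and some remarks. Throughout, $n$ is sufficiently large and logarithms are natural. All estimates are uniform in $p$ and $q$, so different ranges of $q$ may be treated separately.

\section{Proof of Maker's win in Theorem~\ref{thm:main}}\label{sec:maker}

The following lemma turns a resilience theorem into a strategy for Maker.

\begin{lemma}\label{lem:maker}
Fix $0<\eps<1$ and put $\eta:=\eps/12$ and $p':=\eta p/q$. Let $\cH$ be a hypergraph on a set $V$ of $N$ vertices, and let $\eps\leq\beta\leq1$. Suppose that $Np'\to\infty$ and that w.h.p.\ every set obtained by deleting at most $\beta Np'$ vertices from $V_{p'}$ contains an edge. Then w.h.p.\ Maker wins the $(1:q)$ game on $V_p\setminus R$ for every $R\subseteq V_p$ with $|R|\leq(\beta-\eps)Np$.
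\end{lemma}

\begin{proof}
Let $X:=V_p$ and $Y:=X_{\eta/q}$, so that $Y$ is distributed as $V_{p'}$. Call $Y$ \emph{robust} if $|Y|\leq(1+\eta)Np'$ and $Y$ contains an edge after any deletion of at most $\beta Np'$ vertices. Then $Y$ is w.h.p.\ robust. By the Chernoff and Markov inequalities, w.h.p.\ $X$ satisfies $|X|\geq(1-\eta)Np$ and $\mathbb P[Y\text{ is robust}\mid X]\geq1-\eta$. Fix such an $X$, a set $R$ as in the statement, and a deterministic strategy for Breaker on $X\setminus R$.

Maker samples $Y$ and lists it in a uniformly random order $y_1,\dots,y_s$. She works through the list, claiming $y_i$ as her next move if it is available. If instead $y_i$ lies in $R$ or belongs to Breaker, she skips it, and we call it a \emph{miss}.

Condition on a value $s\leq(1+\eta)Np'$, so that $qs\leq2\eta Np$. Given $y_1,\dots,y_{i-1}$, the vertex $y_i$ is uniform among at least $(1-3\eta)Np$ vertices. At most $|R|+qs\leq(1-10\eta)\beta Np$ of these would be misses. The expected number of misses is therefore at most
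\[
\frac{(1+\eta)(1-10\eta)}{1-3\eta}\,\beta Np'\leq(1-6\eta)\beta Np'.
\]
By Markov's inequality, with probability at least $5\eta$ the set $Y$ is robust and there are at most $\beta Np'$ misses. In that case Maker claims an edge. So Breaker has no winning strategy, and hence Maker has one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $\eps\leq1-\mu(n,A,b)/n$. Put $\beta:=1-\mu(n,A,b)/n-\eps/2$ and $p':=\eps p/(24q)$. A board on which Maker wins must contain a proper solution. So if $C$ is large, Theorem~\ref{thm:Han}(i) shows that w.h.p.\ $[n]_{p'}$ contains a proper solution after any deletion of at most $\beta np'$ elements. (For $b=0$ this is the resilience theorem of~\cite{HST,Sch,Spie}.) Also $np'\to\infty$, as $m(A)>1$. Now apply Lemma~\ref{lem:maker} with $\eps/2$ in place of $\eps$.
\end{proof}

\section{Proof of Breaker's win for bounded bias}\label{sec:small}

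Here we prove Theorem~\ref{thm:main}(ii) for $q=1$, which implies it for all bounded $q$. As in~\cite{Han,RR}, the proof has three parts.
\begin{itemize}
\item[(P1)] {\bf A reduction.} We pass to a minimal subsystem, and define a matroid on each component of its hypergraph of solutions.
\item[(P2)] {\bf Two deterministic lemmas.} Breaker wins on every component whose size is at most $m(A)$ times its rank.
\item[(P3)] {\bf A probabilistic lemma.} W.h.p.\ every component has this property.
\end{itemize}

\medskip\noindent{\bf (P1) A reduction.}
Write $m:=m(A)$. Take an inclusion-minimal set of columns attaining the maximum in the definition of $m$, and relabel it as $[k]$. With $r:=\rho([k])$ we have
\[
m=\frac{k-1}{r-1}\qquad\text{and}\qquad k>r\geq2.
\]
Let $L$ and $L_0$ be the projections onto $\mathbb Q^k$ of $\{x:Ax=b\}$ and $\ker A$, so that $L$ is a translate of $L_0$. By a \emph{tuple} we mean an element of $L\cap[n]^k$ with distinct entries. Let $\cH$ be the $k$-uniform hypergraph on $[n]$ whose edges are the sets of entries of tuples. Every winning set of the $(A,b)$-game contains an edge of $\cH$, so it is enough for Breaker to win on $H:=\cH[[n]_p]$.

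For $W\subseteq[k]$ let $f(W):=\dim\{z\in L_0:z_i=0\text{ for all }i\in W\}=r-\rho(W)$. Then $mf(W)=k-1-m(\rho(W)-1)$, which is a multiple of $1/(r-1)$. By the minimality of $[k]$,
\begin{equation}\label{eq:f}
mf(W)=k-|W|\ \text{ if }|W|\in\{1,k\},\qquad mf(W)\leq k-|W|-\frac1{r-1}\ \text{ if }2\leq|W|\leq k-1.
\end{equation}

If $\cE$ is a family of tuples with entries in a set $Y$, define the vector space
\[
\Lambda(Y,\cE):=\{z\in\mathbb Q^Y:(z_{x_1},\dots,z_{x_k})\in L_0\text{ for all }(x_1,\dots,x_k)\in\cE\}.
\]
Now let $Y$ be the vertex set of a component of $H$, and let $\Lambda_Y:=\Lambda(Y,\cE)$, where $\cE$ consists of all tuples with entries in $Y$. For $S\subseteq Y$, let $\rk(S)$ be the dimension of the projection of $\Lambda_Y$ onto the coordinates in $S$. This is the rank function of a linear matroid on $Y$.

Suppose that an edge $e$ meets $S$, and let $W$ be the set of positions at which a tuple underlying $e$ has an entry in $S$. Then $\rk(S\cup e)-\rk(S)$ is the dimension of the projection onto $e$ of $\{z\in\Lambda_Y:z|_S=0\}$, which is at most $f(W)$. So~\eqref{eq:f} gives
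\begin{equation}\label{eq:ext}
m\bigl(\rk(S\cup e)-\rk(S)\bigr)\leq|e\setminus S|\qquad\text{whenever the edge $e$ meets $S$.}
\end{equation}

\medskip\noindent{\bf (P2) Two deterministic lemmas.}
The first lemma combines theorems of Edmonds and Lehman. Its graphic case appears in~\cite{NSS}.

\begin{lemma}\label{lem:lehman}
Let $g\in\mathbb N$, and suppose that a matroid on $Z$ satisfies $|S|\leq2g\rk(S)$ for all $S\subseteq Z$. Playing second in the unbiased game on $Z$, Breaker can ensure that $|S|\leq g\rk(S)$ for every subset $S$ of Maker's set.
\end{lemma}

\begin{proof}
By the matroid partition theorem~\cite{Edm}, the hypothesis implies that $Z$ is a disjoint union of $2g$ independent sets. Group these into $g$ pairs. It suffices for Breaker to keep Maker's share $M$ of each pair independent, by replying within that pair.

Let $I$ and $J$ be the free parts of the two sets in a pair. Breaker maintains that $M\cup I$ and $M\cup J$ are independent. Suppose that Maker claims $x\in I$, say. If $M\cup J\cup\{x\}$ is dependent, then it contains a unique circuit. This circuit has an element in $J$, since $M\cup\{x\}$ is independent. Breaker restores the invariant by claiming that element.
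\end{proof}

\begin{lemma}\label{lem:det}
Let $k>r\geq2$ be integers and $m=(k-1)/(r-1)$. Consider a connected $k$-uniform hypergraph with vertex set $Y$, and a matroid on $Y$ that satisfies~\eqref{eq:ext} and $|Y|\leq m\rk(Y)$. Then Breaker, playing second, wins the unbiased game on this hypergraph.
\end{lemma}

\begin{proof}
We may assume that there is an edge. Put $\nu(S):=m\rk(S)-|S|$. By~\eqref{eq:ext}, adding an edge that meets $S$ does not increase $\nu(S)$, and increases $\rk(S)$ by at most $r-1$. In particular every edge has rank at most $r$. By connectivity, any non-empty set can be grown to $Y$ by such additions. Hence
\begin{equation}\label{eq:nu}
\nu(S)\geq0\qquad\text{for all }S\subseteq Y.
\end{equation}

{\bf Case 1: $m$ is an integer, and either $m$ is even or $r\geq3$.}
By~\eqref{eq:nu}, Lemma~\ref{lem:lehman} applies with $g=\lceil m/2\rceil$. So Maker obtains at most $gr$ vertices of any edge. If $m$ is even, then $gr\leq m(r-1)<k$. If $r\geq3$, then $2k-2gr\geq2k-(m+1)r=(m-1)(r-2)>0$. Either way Breaker wins.

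\smallskip
For the other cases we divide the board into layers. Let $Y_1$ be a largest set among the matroid closures of edges. While $Y_{i-1}\neq Y$, choose an edge $e$ that meets $Y_{i-1}$ but is not contained in it, and let $Y_i$ be the closure of $Y_{i-1}\cup e$. Taking a closure does not increase $\nu$, so
\[
\nu(Y_i)\leq\nu(Y_1)\leq mr-|Y_1|\leq mr-k=m-1.
\]
The \emph{layers} are $Z_1:=Y_1$ and $Z_i:=Y_i\setminus Y_{i-1}$ for $i\geq2$. An edge \emph{belongs} to the last layer that it meets. Breaker always replies in the layer in which Maker has just played, and aims to block there all edges belonging to that layer.

By~\eqref{eq:nu} we have $|Z_1|\leq mr=k-1+m\leq2k-2$. So arbitrary replies in $Z_1$ leave Maker with at most $k-1$ of its vertices, which deals with the first layer.

Fix $i\geq2$. On $Z_i$ consider the contracted matroid with rank function $\rk_i(S):=\rk(S\cup Y_{i-1})-\rk(Y_{i-1})$. For non-empty $S\subseteq Z_i$ we have $1\leq\rk_i(S)\leq r-1$, where the lower bound holds because $Y_{i-1}$ is closed. Applying~\eqref{eq:nu} to $S\cup Y_{i-1}$ gives
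\begin{equation}\label{eq:upper}
|S|\leq m\rk_i(S)+\nu(Y_1)\qquad\text{for all }S\subseteq Z_i.
\end{equation}
On the other hand,
\begin{equation}\label{eq:lower}
|e\cap Z_i|\geq m\rk_i(e\cap Z_i)>0\qquad\text{for every edge $e$ belonging to $Z_i$.}
\end{equation}
This follows from~\eqref{eq:ext} if $e$ meets $Y_{i-1}$, and from $k>m(r-1)$ if it does not.

\smallskip
{\bf Case 2: $m$ is not an integer.}
Let $g:=\lfloor m\rfloor\geq1$. If $S\subseteq Z_i$ has $\rk_i(S)=j\geq1$, then~\eqref{eq:upper} gives
\[
|S|\leq m(j+1)-1<gj+g+j\leq2gj+1,
\]
since $(g-1)(j-1)\geq0$. Thus $|S|\leq2gj$, and Lemma~\ref{lem:lehman} applies to the contracted matroid. As $m>g$, it follows from~\eqref{eq:lower} that Maker claims no edge belonging to $Z_i$.

\smallskip
{\bf Case 3: $r=2$ and $m=k-1$ is odd.}
Here $k\geq4$ and $\rk_i(Z_i)=1$. By~\eqref{eq:lower}, each edge belonging to $Z_i$ has at least $k-1$ vertices in $Z_i$. By~\eqref{eq:upper}, $|Z_i|\leq3k-3-|Y_1|$. If $|Y_1|>k$, then $|Z_i|\leq2k-4$, and arbitrary replies leave Maker with at most $k-2$ vertices of $Z_i$.

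Suppose instead that $|Y_1|=k$. By the choice of $Y_1$, every edge is closed. By~\eqref{eq:ext}, any two vertices of an edge span it. So distinct edges share at most one vertex. Three edges belonging to $Z_i$ would then cover at least $3(k-1)-3>2k-3\geq|Z_i|$ vertices of $Z_i$, which is impossible. Hence at most two edges belong to $Z_i$, and each has at least $k-2\geq2$ vertices in $Z_i$ that are not in the other. Breaker pairs two such vertices in each of these edges, and answers a move in a pair by claiming its partner.
\end{proof}

\medskip\noindent{\bf (P3) A probabilistic lemma.}

\begin{lemma}\label{lem:prob}
There is $c_0>0$ such that if $p\leq c_0n^{-1/m}$, then w.h.p.\ the vertex set $Y$ of every component of $H$ satisfies $|Y|\leq m\dim\Lambda_Y$.
\end{lemma}

\begin{proof}
Suppose that a component $Y$ violates this. We explore it, keeping a list $Y'$ of vertices, a pointer into the list, and a family $\cE'$ of tuples. Write $d:=\dim\Lambda(Y',\cE')$ and $\nu':=md-|Y'|$. At the start $Y'$ is a single vertex and $\cE'=\emptyset$, so $\nu'=m-1=(k-r)/(r-1)$.

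At each step, look for a tuple in $Y$ through the vertex at the pointer which either has an unlisted entry, or would reduce $d$ if added to $\cE'$. If there is one, add it to $\cE'$ and append its unlisted entries to $Y'$ in the order of their positions. Otherwise advance the pointer. If the pointer runs off the end of the list, then $Y'=Y$, and the equations of every tuple in $Y$ follow from those of $\cE'$. In that case $\Lambda(Y',\cE')=\Lambda_Y$ and $\nu'<0$. We may therefore stop at the first moment when $\nu'<0$.

Adding a tuple whose previously listed entries occupy the positions $W$ increases $d$ by at most $f(W)$. Call the step \emph{good} if $|W|=1$ and \emph{bad} otherwise. By~\eqref{eq:f}, a good step does not increase $\nu'$, and a bad step decreases it by at least $1/(r-1)$. (If $|W|=k$, this holds because $d$ drops.) So there are at most $k-r+1\leq k$ bad steps.

Let $y:=|Y'|$ when we stop, and rename the vertices $1,\dots,y$ in list order. Call the resulting family of $k$-tuples the \emph{shape}. It is determined by the sequence of step types (pointer, good or bad), the position of the listed entry in each good step, and the tuples added in the bad steps. There are at most $2y+k$ steps. So the number of shapes on $y$ vertices is at most $3^{2y+k+1}k^yy^{k^2}\leq C_1^y$, for some $C_1=C_1(k)$.

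The shape determines $d$, and $md-y\leq-1/(r-1)$. The vectors in $[n]^y$ that realise a given shape lie in an affine space of dimension $d$, so there are at most $n^d$ of them. The expected number of realisations in $[n]_p$ is thus at most
\[
n^dp^y\leq c_0^yn^{d-y/m}\leq c_0^yn^{-1/(k-1)}.
\]
With $c_0:=1/(2C_1)$, the sum over all $y$ and all shapes is at most $n^{-1/(k-1)}=o(1)$.
\end{proof}

\noindent{\bf Putting the parts together.}
Let $p\leq c_0n^{-1/m}$. By~\eqref{eq:ext} and Lemma~\ref{lem:prob}, w.h.p.\ Lemma~\ref{lem:det} applies to every component of $H$. Breaker replies in the component in which Maker has just played, and so wins the unbiased $(A,b)$-game on $[n]_p$.

\section{Proof of Breaker's win for large bias}\label{sec:large}

We now prove Theorem~\ref{thm:general}, and then deduce Theorem~\ref{thm:main}(ii). Let $\cH$, $\tau$, $p$ and $q$ be as in Theorem~\ref{thm:general}. Write $\Delta_j:=\Delta_j(\cH)$, $X:=V_p$ and $H:=\cH[X]$, and let $M$ denote Maker's current set. We may assume that $2\leq q\leq n$ and $c\leq1/2$. Put
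\[
a:=\lfloor q/2\rfloor,\qquad\lambda:=\frac1{a+1},\qquad h:=\lceil\log n\rceil.
\]
Since $1/q\leq\lambda\leq2/q$, we have $p\lambda\leq2c\tau$, and therefore
\begin{equation}\label{eq:weights}
\Delta_1p^{k-1}\lambda^{k-2}\leq2cq,\qquad\Delta_jp^{k-j}\lambda^{k-j-1}\leq qn^{-\eps}\quad\text{for }2\leq j\leq k-1.
\end{equation}

The proof has three parts.
\begin{itemize}
\item[(Q1)] {\bf A reduction.} A potential argument settles the range $q\geq(\log n)^k$.
\item[(Q2)] {\bf A deterministic lemma.} For smaller $q$, Breaker wins if $H$ is locally sparse and Maker avoids a certain family of sets.
\item[(Q3)] {\bf Two probabilistic lemmas.} W.h.p.\ $H$ is locally sparse, and Breaker can make Maker avoid this family.
\end{itemize}

\medskip\noindent{\bf (Q1) A reduction.}
We use Beck's biased version~\cite{Beck82} of the Erd\H os--Selfridge criterion~\cite{ES}, and recall its proof in the form that we need.

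\begin{lemma}\label{lem:beck}
Let $(F_i)$ be a finite family of subsets of the board, possibly with repetitions. Using $a$ moves per round, and whatever he does with his other moves, Breaker can ensure that there are never more than $\lambda^{-1}\sum_i\lambda^{|F_i|}$ indices $i$ with $F_i\subseteq M$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of $\lambda^{|F_i\setminus M|}$ over those $i$ for which $F_i$ contains no vertex of Breaker. Let $\Phi(v)$ be the part of this sum with $v\in F_i$. With each of his $a$ moves, Breaker claims a free vertex $v$ maximising $\Phi(v)$. No move of his increases $\Phi$ or any $\Phi(v)$. If Maker next claims $x$, she increases $\Phi$ by $a\Phi(x)$, while each of those $a$ moves has decreased it by at least $\Phi(x)$. So $\Phi$ never exceeds its value after Maker's first move, which is at most $\lambda^{-1}\sum_i\lambda^{|F_i|}$. Each $F_i\subseteq M$ contributes $1$ to $\Phi$.
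\end{proof}

\begin{lemma}\label{lem:bigq}
If $c\leq1/(6\ee^3k)$ and $q\geq(\log n)^k$, then w.h.p.\ Breaker wins the $(1:q)$ game on $H$.
\end{lemma}

\begin{proof}
We use a high moment calculation of the kind in~\cite{JOR}. A \emph{flag at $v$} is a pair $(e,x)$, where $e$ is an edge of $\cH$ and $v,x$ are distinct vertices of $e$. Its \emph{core} is $e\setminus\{v,x\}$. For each vertex $v$ and each sequence of $h$ flags at $v$ whose edges lie in $H$, take the union of their cores. Let $(F_i)$ be the resulting family.

To bound the expectation of $\sum_i\lambda^{|F_i|}$, fix $v$ and choose the flags one at a time. Let $Y$ consist of $v$ and the vertices of the earlier edges, so that $|Y|\leq kh$. There are at most $k(kh)^{j-1}\Delta_j$ flags $(e,x)$ at $v$ with $|e\cap Y|=j$. Such a flag contributes a factor of at most $p^{k-j}\lambda^{k-j-1}$ if $j<k$, and at most $1$ if $j=k$. By~\eqref{eq:weights}, the total factor at each step is at most
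\[
k\left(2cq+k(kh)^{k-2}qn^{-\eps}+(kh)^{k-1}\right)\leq3kcq.
\]
The expectation is thus at most $n(3kcq)^h$. By Markov's inequality, w.h.p.\ $\lambda^{-1}\sum_i\lambda^{|F_i|}\leq n^3(3kcq)^h$.

Breaker follows Lemma~\ref{lem:beck}. Then at all times, the number $\xi$ of flags at any given vertex with edge in $H$ and core in $M$ satisfies $\xi^h\leq n^3(3kcq)^h$. Hence $\xi\leq3\ee^3kcq\leq q/2$. So whenever Maker claims a vertex $v$, Breaker has enough further moves to claim $x$, if it is free, for each such flag $(e,x)$ at $v$. Thus Maker never obtains the last vertex of an edge.
\end{proof}

\medskip\noindent{\bf (Q2) A deterministic lemma.}
From now on $q_0\leq q<(\log n)^k$. Let $K=K(k,\eps)\geq1$ be the constant from Lemma~\ref{lem:sparse} below. We take $q_0$ sufficiently large and $c$ sufficiently small in terms of $k$ and $K$. Set
\[
t:=\lfloor q/4\rfloor\qquad\text{and}\qquad g:=\left\lfloor\frac t{4k^3K}\right\rfloor\geq\frac q{32k^3K}.
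\]

Call a set \emph{small} if it has at most $(\log n)^{k+2}$ elements. We say that $H$ is \emph{locally sparse} if, for every small $T\subseteq X$, at most $K|T|$ edges of $H$ have two or more vertices in $T$.

A \emph{bouquet} in $\cH$ consists of
\begin{itemize}
\item a set $Y$ with $h\leq|Y|\leq2kh$ such that $\cH[Y]$ is connected, and
\item a set of $g|Y|$ pairs $(e,x)$, where $e$ is an edge with $|e\cap Y|=1$ and $x\in e\setminus Y$, such that the sets $e\setminus Y$ are pairwise disjoint.
\end{itemize}
Its \emph{core} is the union of the sets $e\setminus(Y\cup\{x\})$. The bouquet \emph{lies in $H$} if $Y$ and all of these edges are contained in $X$.

\begin{lemma}\label{lem:order}
Suppose that $H$ is locally sparse. Breaker has a strategy, using at most $q/2$ moves per round, which wins on $H$ provided that $M$ never contains the core of a bouquet lying in $H$.
\end{lemma}

\begin{proof}
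Breaker keeps a set $S$ with $M\subseteq S\subseteq X$, which is initially empty. For $u\in X\setminus S$, let $d_S(u)$ be the number of edges of $H$ through $u$ that have at least $k-2$ vertices in $S$. If Maker claims a vertex of $S$, then $S$ is unchanged. If she claims $v\notin S$, then Breaker adds $v$ to $S$. After that, as long as some $u\in X\setminus S$ has $d_S(u)\geq t$, he adds such a $u$ to $S$ and calls it \emph{heavy}. Thus each vertex of $S$ is in $M$ or is heavy. At the start of each round $d_S(u)<t$ for all $u\notin S$; initially this holds because $k\geq3$.

Let $G$ be the graph on $X$ in which two vertices are adjacent if some edge of $H$ contains both.

\begin{claim}\label{cl:heavy}
At all times, every component of the subgraph of $G$ induced by the heavy vertices has at most $h$ vertices.
\end{claim}

\begin{proof}
Suppose that this first fails when $u$ becomes heavy, and let $P$ be the set of earlier heavy vertices. The components of $G[P]$ adjacent to $u$ each have at most $h$ vertices, and together have at least $h$. So some union $U$ of them has $h\leq|U|\leq2h$. Extend each edge of a spanning tree of $G[U\cup\{u\}]$ to an edge of $H$. This gives a set $Y\supseteq U$ with $|Y|\leq k|U|$ such that $H[Y]$ is connected.

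For each $w\in U$, fix $t$ edges that were counted by $d_S(w)$ when $w$ became heavy. Each such edge has $k-2$ vertices other than $w$ in $M\cup P$. Those in $P$ lie in $U$, because $U$ is a union of components of $G[P]$. Let $\cE$ be the set of fixed edges that have only one vertex in $Y$. Then every edge in $\cE$ has at least $k-2$ vertices in $M\setminus Y$. Each edge was fixed for at most $k$ vertices $w$, so local sparsity gives
\[
t|U|-kK|Y|\leq|\cE|\leq t|U|.
\]

Let $Z$ be the set of vertices outside $Y$ that lie in more than $2kK$ edges of $\cE$, and let $z$ be the number of edges of $\cE$ meeting $Z$. Counting incidences gives $2kK|Z|\leq kz$. The set $Y\cup Z$ is small, as it has at most $2kh(1+t)$ elements. Hence
\[
z\leq K(|Y|+|Z|)\leq K|Y|+z/2,
\]
and so $z\leq2K|Y|$. Therefore at least $(t/k-(k+2)K)|Y|\geq t|Y|/(2k)$ edges of $\cE$ avoid $Z$. Each of these shares a vertex outside $Y$ with at most $2k^2K$ of them, counting itself. So we can greedily select $g|Y|$ of them that are pairwise disjoint outside $Y$. Together with $Y$, they yield a bouquet lying in $H$ whose core is contained in $M$. This is a contradiction.
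\end{proof}

Breaker also keeps a linear order on $S$, which need not be the order of insertion. Consider a round in which Maker claims $v\notin S$, and let $D$ be the set of vertices that become heavy in this round. He places $v$ after all the old vertices, and $D$ after $v$. He orders $D$ so that each $u\in D$ lies in at most $kK$ edges containing an earlier vertex of $D$.

To see that this is possible, note that no edge meets two components of $G[D]$, and that each component is small by Claim~\ref{cl:heavy}. By local sparsity, every non-empty subset $T$ of a component has a vertex lying in at most $kK$ edges with two or more vertices in $T$. We put this vertex last in $T$ and repeat.

For $u\in S$, let $\Gamma(u)$ be the set of edges of $H$ through $u$ in which at least $k-2$ vertices belong to $S$ and precede $u$. This set is fixed from the round in which $u$ enters $S$. An edge of $\Gamma(u)$ either was counted by $d_S(u)$ at the start of that round, or contains another vertex that entered $S$ in that round and precedes $u$. Local sparsity implies that two vertices lie in at most $2K$ common edges. So
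\[
|\Gamma(u)|\leq t+2K+kK\leq q/2.
\]

Breaker's strategy is now as follows. When Maker claims a vertex $v$, he updates $S$ and its order, and then claims a free vertex from each edge of $\Gamma(v)$ that has one. Suppose that Maker eventually owns an edge $e$. Then $e\subseteq S$, and the last two vertices $x,y$ of $e$ in the order satisfy $e\in\Gamma(x)\cap\Gamma(y)$. Say that Maker claimed $x$ before $y$. Then $y$ was free throughout Breaker's reply to $x$, so he claimed a vertex of $e$ in that reply. This is a contradiction.
\end{proof}

\medskip\noindent{\bf (Q3) Two probabilistic lemmas.}
Since $p\leq q\tau$, we have
\begin{equation}\label{eq:deg}
\Delta_1p^{k-1}\leq q^{k-1},\qquad\Delta_jp^{k-j}\leq(\log n)^{k^2}n^{-\eps}\quad\text{for }2\leq j\leq k-1.
\end{equation}

\begin{lemma}\label{lem:sparse}
There is $K=K(k,\eps)$ such that w.h.p.\ $H$ is locally sparse.
\end{lemma}

\begin{proof}
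Let $N(T)$ be the union of $T$ and all edges of $H$ with at least two vertices in $T$. Put $K_0:=\lceil6/\eps\rceil$ and $K_1:=1+kK_0$. We first show that w.h.p.
\begin{equation}\label{eq:N}
|N(T)|\leq K_1|T|\qquad\text{for all }T\subseteq X\text{ with }|T|\leq(\log n)^{k+3}.
\end{equation}
If this fails for a set $T$ of size $s$, then there is a sequence of $K_0s$ edges of $H$, each having between $2$ and $k-1$ vertices in the union of $T$ and the earlier edges. By~\eqref{eq:deg}, the expected number of such sets and sequences is at most
\[
n^s\Bigl(\sum_{j=2}^{k-1}(K_1s)^j\Delta_jp^{k-j}\Bigr)^{K_0s}\leq n^sn^{-\eps K_0s/2}\leq n^{-2s}.
\]
Summing over $s\geq1$ proves~\eqref{eq:N}.

Assume~\eqref{eq:N}. Then any two vertices lie in at most $K_2:=(2K_1)^{k-2}$ common edges of $H$. Suppose that more than $K|T|$ edges have two or more vertices in some small set $T$. Then $H[N(T)]$ has more than $(K/K_1)|N(T)|$ edges. So there is a non-empty $T'\subseteq N(T)$ such that $H[T']$ has minimum degree at least $K/K_1$. Each $v\in T'$ then lies in at least $d:=K/(kK_1K_2)$ edges of $H[T']$ that pairwise meet only in $v$.

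Let $T''$ contain each vertex of $T'$ independently with probability $1/(2K_1)$. If $K$ is large in terms of $k$ and $\eps$, then each $v\in T'$ lies in $N(T'')$ with probability at least $1-(1-(2K_1)^{-2})^d>1/2$. Thus $\mathbb E|N(T'')|>|T'|/2=K_1\mathbb E|T''|$. As $|T'|\leq(\log n)^{k+3}$, this contradicts~\eqref{eq:N}.
\end{proof}

\begin{lemma}\label{lem:bouquet}
W.h.p.\ the cores $F_i$ of the bouquets lying in $H$ satisfy $\sum_i\lambda^{|F_i|}<\lambda$.
\end{lemma}

\begin{proof}
Let $h\leq y\leq2kh$. We first show that the expected number of $y$-sets $Y\subseteq X$ with $\cH[Y]$ connected is at most $n(4q^k)^y$. Explore $Y$ with a list and a pointer, starting from one vertex. If the vertex at the pointer lies in an edge of $\cH[Y]$ that has unlisted vertices, append those vertices in a fixed order. Otherwise advance the pointer. Stop when all of $Y$ is listed.

There are $n$ choices for the first vertex. Each of the two types of step occurs fewer than $y$ times, so there are fewer than $4^y$ sequences of types. Given the history, an appending step contributes a total factor of at most
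\[
\Delta_1p^{k-1}+\sum_{j=2}^{k-1}y^{j-1}\Delta_jp^{k-j}\leq q^{k-1}+1\leq q^k
\]
to the expectation, by~\eqref{eq:deg}. This proves the bound.

Given $Y$, there are at most $ky\Delta_1$ candidates for a pair $(e,x)$. The sets $e\setminus Y$ in a bouquet are disjoint, so each pair contributes a factor $p^{k-1}\lambda^{k-2}$ to the expectation of $\sum_i\lambda^{|F_i|}$. By~\eqref{eq:weights}, the sum over all unordered choices of $gy$ pairs is at most
\[
\frac{(2ckqy)^{gy}}{(gy)!}\leq\left(\frac{2\ee ckq}g\right)^{gy}\leq\ee^{-gy},
\]
provided that $c\leq1/(64\ee^2k^4K)$. Since $g\geq q/(32k^3K)$ and $q\geq q_0$, we have $4q^k\ee^{-g}\leq\ee^{-3}$. Hence
\[
\mathbb E\sum_i\lambda^{|F_i|}\leq\sum_{y\geq h}n\ee^{-3y}\leq2n^{-2}.
\]
As $\lambda\geq1/n$, the lemma follows from Markov's inequality.
\end{proof}

\noindent{\bf Putting the parts together.}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
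By Lemma~\ref{lem:bigq} we may assume that $q<(\log n)^k$. W.h.p.\ the conclusions of Lemmas~\ref{lem:sparse} and~\ref{lem:bouquet} hold. By Lemma~\ref{lem:beck}, Breaker can use $\lfloor q/2\rfloor$ moves per round to ensure that $M$ never contains the core of a bouquet lying in $H$. With his other moves he follows Lemma~\ref{lem:order}, and wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\cH$ be the hypergraph from (P1). Fixing the entries of a tuple in the positions $W$ leaves at most $n^{f(W)}$ completions, so $\Delta_j(\cH)\leq k^j\max_{|W|=j}n^{f(W)}$. Put $\tau:=n^{-1/m}/k$. By~\eqref{eq:f},
\[
\Delta_1(\cH)\tau^{k-1}\leq1,\qquad\Delta_j(\cH)\tau^{k-j}\leq k^kn^{-1/(k-1)}\leq n^{-1/k}\quad\text{for }2\leq j\leq k-1.
\]
Let $c_1$ and $q_0$ be given by Theorem~\ref{thm:general} with $\eps=1/k$, and set $c:=\min\{c_1/k,c_0/q_0\}$. Suppose that $p\leq cqn^{-1/m}$. If $q\geq q_0$, then Breaker wins w.h.p.\ by Theorem~\ref{thm:general}. If $q<q_0$, then $p\leq c_0n^{-1/m}$, and by Section~\ref{sec:small} he wins w.h.p.\ even with bias $1$.
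\end{proof}

\section{Concluding remarks and proof of Corollary~\ref{cor:graphs}}\label{sec:rem}

\subsection{Pairs which are not admissible}
If $q\geq2$ and $p=o(1)$, then Breaker wins w.h.p.\ for every pair $(A,b)$ that is not admissible. This is clear if $(A,b)$ is not irredundant. If $(*)$ fails, then all solutions satisfy a relation $\alpha x_i+\beta x_j=\gamma$ with $i\neq j$ and $\alpha\beta\neq0$. As in~\cite{KRSS}, Breaker answers each move by claiming its at most two partners under this relation.

Finally, suppose that $(*)$ holds but $A$ is not irredundant. Then $\ker A$ lies in no hyperplane $x_i=x_j$, so it contains no strictly positive vector. By linear programming duality, the row space of $A$ contains a non-zero, non-negative vector. So some entry of every positive solution is bounded by a constant, and w.h.p.\ $[n]_p$ contains no solution.

This leaves the unbiased game for matrices failing $(*)$, which we do not settle. The examples in~\cite{Han} show that it behaves differently.

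\subsection{Sharpness}
We have determined the threshold only up to a constant factor, and we do not know whether it is sharp in general, even for $q=1$. Larcher~\cite{Lar} conjectures that the corresponding threshold for binomial random hypergraphs is sharp.

Note also that $q_0$ cannot be replaced by $1$ in Theorem~\ref{thm:general}, since Maker wins the unbiased triangle game on $G_{n,p}$ as soon as $p\gg n^{-5/9}$~\cite{SS}. Theorem~\ref{thm:main} shows that no admissible Rado game has an exception of this kind.

\subsection{Proof of Corollary~\ref{cor:graphs}}
Write $m_2:=m_2(F)>1$. By~\cite[Theorem~16]{NSS}, there are $C',\gamma>0$ such that if $p'\geq C'n^{-1/m_2}$, then w.h.p.\ $G_{n,p'}$ contains a copy of $F$ after any deletion of at most $\gamma n^2p'$ edges. Maker's win for all $q\geq1$ follows from Lemma~\ref{lem:maker} with $\beta=\eps=\min\{\gamma,1/2\}$.

For Breaker, let $F'$ be a minimal subgraph of $F$ with $d_2(F')=m_2$. Say that it has $v$ vertices and $k\geq3$ edges. Let $\cH$ be the $k$-uniform hypergraph on $E(K_n)$ formed by the copies of $F'$. Then $\Delta_1(\cH)=O(n^{v-2})=O(n^{(k-1)/m_2})$.

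Consider $j$ edges of a copy of $F'$, where $2\leq j\leq k-1$, and suppose that they span $u$ vertices. They lie in $O(n^{v-u})$ copies. By minimality $j-1<m_2(u-2)$, that is, $v-u<(k-j)/m_2$. So Theorem~\ref{thm:general} applies, with $\tau$ a small constant multiple of $n^{-1/m_2}$. This gives Breaker's win for $q\geq q_0$.

If $F'$ can be chosen not to be a triangle, then by~\cite[Theorem~2]{NSS} Breaker wins the unbiased game w.h.p.\ when $p\leq c'n^{-1/m_2}$, for some $c'>0$. Taking $c\leq c'/q_0$ covers the remaining values of $q$. \qed

\begin{thebibliography}{99}

\bibitem{Beck81} J. Beck, Van der Waerden and Ramsey type games, \emph{Combinatorica} {\bf 1} (1981), 103--116.

\bibitem{Beck82} J. Beck, Remarks on positional games I, \emph{Acta Math. Acad. Sci. Hungar.} {\bf 40} (1982), 65--71.

\bibitem{Beck91} J. Beck, An algorithmic approach to the Lov\'asz local lemma I, \emph{Random Structures \& Algorithms} {\bf 2} (1991), 343--365.

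\bibitem{BeckBook} J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press (2008).

\bibitem{BL} M. Bednarska and T. \L uczak, Biased positional games for which random strategies are nearly optimal, \emph{Combinatorica} {\bf 20} (2000), 477--488.

\bibitem{CE} V. Chv\'atal and P. Erd\H os, Biased positional games, \emph{Ann. Discrete Math.} {\bf 2} (1978), 221--229.

\bibitem{Edm} J. Edmonds, Minimum partition of a matroid into independent subsets, \emph{J. Res. Nat. Bur. Standards} {\bf 69B} (1965), 67--72.

\bibitem{ES} P. Erd\H os and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} {\bf 14} (1973), 298--301.

\bibitem{FRS} E. Friedgut, V. R\"odl and M. Schacht, Ramsey properties of random discrete structures, \emph{Random Structures \& Algorithms} {\bf 37} (2010), 407--436.

\bibitem{Han} R. Hancock, The Maker-Breaker Rado game on a random set of integers, \emph{SIAM J. Discrete Math.} {\bf 33} (2019), 68--94; arXiv:1803.03793.

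\bibitem{HST} R. Hancock, K. Staden and A. Treglown, Independent sets in hypergraphs and Ramsey properties of graphs and the integers, \emph{SIAM J. Discrete Math.} {\bf 33} (2019), 153--188.

\bibitem{HKSS} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Positional Games}, Birkh\"auser (2014).

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for subgraph counts in random graphs, \emph{Israel J. Math.} {\bf 142} (2004), 61--92.

\bibitem{KRSS} C. Kusch, J. Ru\'e, C. Spiegel and T. Szab\'o, On the optimality of the uniform random strategy, \emph{Random Structures \& Algorithms} {\bf 55} (2019), 371--401.

\bibitem{Lar} M. Larcher, Maker-Breaker games on random hypergraphs, arXiv:2011.13217.

\bibitem{Leh} A. Lehman, A solution of the Shannon switching game, \emph{J. Soc. Indust. Appl. Math.} {\bf 12} (1964), 687--725.

\bibitem{MS} T. M\"uller and M. Stojakovi\'c, A threshold for the Maker-Breaker clique game, \emph{Random Structures \& Algorithms} {\bf 45} (2014), 318--341.

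\bibitem{NSS} R. Nenadov, A. Steger and M. Stojakovi\'c, On the threshold for the Maker-Breaker $H$-game, \emph{Random Structures \& Algorithms} {\bf 49} (2016), 558--578.

\bibitem{RR} V. R\"odl and A. Ruci\'nski, Rado partition theorem for random subsets of integers, \emph{Proc. London Math. Soc.} {\bf 74} (1997), 481--502.

\bibitem{Sch} M. Schacht, Extremal results for random discrete structures, \emph{Ann. of Math.} {\bf 184} (2016), 333--365.

\bibitem{Spie} C. Spiegel, A note on sparse supersaturation and extremal results for linear homogeneous systems, \emph{Electron. J. Combin.} {\bf 24} (2017), \#P3.38.

\bibitem{SS} M. Stojakovi\'c and T. Szab\'o, Positional games on random graphs, \emph{Random Structures \& Algorithms} {\bf 26} (2005), 204--223.

\end{thebibliography}
\end{document}
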